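\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\G}{\mathbf{G}}

\begin{document}

\begin{center}
{\LARGE Linearized Boltzmann Collision Operator for Polyatomic Molecules: A Short Proof of Compactness\par}
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\textbf{Abstract:} {\small For a polyatomic gas with a continuous internal energy variable and at least two internal degrees of freedom, Bernhoff proved that the linearized collision operator differs from the collision frequency by a compact self-adjoint operator $K$. We give a short proof of this theorem, with a weaker hypothesis and a stronger conclusion: $K$ is a Hilbert--Schmidt operator. When a molecule is described by its velocity and its total energy, the conservation laws are linear and the kernel of $K$ can be read off directly. The Cauchy--Schwarz inequality then reduces both the gain and the loss term to one elementary integral. The known bounds on the collision frequency, and with them the Fredholm property, are recovered in the same variables.}

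\textbf{Keywords:} {\small Boltzmann equation, Polyatomic gases, Compactness, Hilbert--Schmidt operator}

\textbf{MSC Classification:} {\small 82C40, 35Q20, 76P05, 47G10}

\section{Introduction}\label{S1}

Linearizing the Boltzmann collision operator at a Maxwellian gives an operator $\mathcal{L}=\nu-K$, where $\nu$ is the collision frequency and $K$ is an integral operator. Much of the theory near equilibrium rests on the compactness of $K$. For monatomic gases with angular cut-off this is a theorem of Grad \cite{Gr}; see \cite{Dr,LS} for extensions and \cite{BGPS} for mixtures. For the polyatomic model with a continuous internal energy \cite{BL,BDLP} and $\delta\geq2$ internal degrees of freedom, it was proved by Bernhoff \cite[Theorem 1]{Be}. Polyatomic mixtures and resonant collisions are treated in \cite{Be2} and \cite{BBS}, respectively, and the subject is surveyed in \cite{BBCG}.

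Two earlier arguments are closest to ours. The one in \cite{Be} follows the monatomic pattern. The gain kernel is written as an integral over a plane and two internal energies, estimated in several regions, and approximated by square integrable truncations. It is also remarked there, without details, that the gain term is itself Hilbert--Schmidt if $\delta>5/2$. Brull, Shahine and Thieullen \cite{BST1,BST2} show directly that $K$ is Hilbert--Schmidt, through a nonlinear change of variables at fixed Borgnakke--Larsen parameters, but their assumptions do not cover Bernhoff's theorem. For example, for a collision kernel of size $E^{\zeta/2}$, with $E$ the energy in the center of mass frame, the condition of \cite{BST2} reads $\delta>2+\zeta$, whereas \cite{Be} allows $\delta=\zeta=2$.

Here we prove that $K$ is Hilbert--Schmidt for all $\delta\geq2$ and all the collision kernels of \cite[Theorem 1]{Be}; in this generality the statement appears to be new. The point is that the velocity and the total energy of a polyatomic molecule range over an \emph{open} subset of $\R^4$, while for a monatomic molecule they lie on a paraboloid. The conservation laws therefore just express one of the four states in a collision linearly in terms of the other three, and the geometry of the monatomic proof is not needed. The proof uses no collision parameters, no truncation and no compactness criterion other than square integrability.

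The formulation of the model and the splitting of $K$ into two symmetric kernels are taken from \cite{Be}. The plan of aiming directly at a square integrable kernel, with the help of the Cauchy--Schwarz inequality, is that of \cite{BST1,BST2}. A parametrization of collisions equivalent to ours is recorded in \cite[Section 2]{BST2}, although it is not used in the proof there. What is added here is the use of these variables to obtain the kernels, and the estimate in Section \ref{S4}. For completeness we also derive the bounds on $\nu$ of \cite[Theorem 2]{Be}, in the sharp form due to Duan and Li \cite[Lemma 2.1]{DL}.

Section \ref{S2} describes the model and Section \ref{S3} states the results. Compactness is proved in Section \ref{S4}, and the collision frequency is estimated in Section \ref{S5}.

\section{Kinetic model}\label{S2}

This section restates the definitions of \cite{Be} in the variables that we need.

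A molecule has mass $m$, velocity $\bxi\in\R^3$ and internal energy $I>0$. The number $\delta\geq2$ of internal degrees of freedom is fixed. We describe the state of the molecule by
\[
\p=(\bxi,\epsilon)\in\Omega,\qquad
\epsilon=\frac m2|\bxi|^2+I,\qquad
\Omega=\Big\{(\bxi,\epsilon)\in\R^4:\ \epsilon>\frac m2|\bxi|^2\Big\}.
\]
Since $d\p=d\bxi\,dI$, the real Hilbert space $L^2(d\bxi\,dI)$ is identified with $L^2(\Omega)$. The distribution function $f(t,\mathbf{x},\p)$ obeys the Boltzmann equation $\partial_tf+\bxi\cdot\nabla_{\mathbf{x}}f=Q(f,f)$. As usual, $f_*,f',f'_*$ stand for the values of a function $f$ at $\p_*,\p',\p'_*$. The letter $C$ denotes positive constants that do not depend on the states.

\subsection{Collision operator}

A collision is a quadruple $(\p,\p_*,\p',\p'_*)\in\Omega^4$ that conserves momentum and energy, that is,
\begin{equation}\label{cons}
\p+\p_*=\p'+\p'_*.
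\end{equation}
Put
\[
\g=\bxi-\bxi_*,\qquad \g'=\bxi'-\bxi'_*,\qquad
\G=\frac{\bxi+\bxi_*}{2},\qquad \Psi=|\g||\g'|,
\]
and $\cos\theta=\g\cdot\g'/\Psi$; the null set where $\Psi=0$ is ignored. By \eqref{cons}, the energy $E=\epsilon+\epsilon_*-m|\G|^2$ in the center of mass frame satisfies
\begin{equation}\label{E}
E=\frac m4|\g|^2+I+I_*=\frac m4|\g'|^2+I'+I'_*.
\end{equation}
The collision operator is
\begin{gather*}
Q(f,f)=\int_{\Omega^3}W\left(\frac{f'f'_*}{(I'I'_*)^{\delta/2-1}}-\frac{ff_*}{(II_*)^{\delta/2-1}}\right)d\p_*\,d\p'\,d\p'_*,\\
W=4m\,(II_*)^{\delta/2-1}\,\sigma\,\frac{|\g|}{|\g'|}\;\delta_4(\p+\p_*-\p'-\p'_*).
\end{gather*}
Here $\delta_4$ is the Dirac measure on $\R^4$, the product of the momentum and energy delta functions in \cite{Be}. The scattering cross section $\sigma=\sigma(|\g|,|\cos\theta|,I,I_*,I',I'_*)$ is measurable, nonnegative, and symmetric in $I,I_*$ and in $I',I'_*$. It is also microreversible, which means that $(II_*)^{\delta/2-1}|\g|^2\sigma$ is unchanged when primed and unprimed variables are exchanged. Consequently the collision kernel
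\begin{equation}\label{B}
B=\frac{2\sigma|\g|E^{\delta+1/2}}{\sqrt m\,|\g'|(I'I'_*)^{\delta/2-1}}
=\frac{2E^{\delta+1/2}\,(II_*)^{\delta/2-1}|\g|^2\sigma}{\sqrt m\,\Psi\,(II_*I'I'_*)^{\delta/2-1}}
\end{equation}
is invariant under each of the exchanges
\begin{equation}\label{sym}
\p\leftrightarrow\p_*,\qquad \p'\leftrightarrow\p'_*,\qquad(\p,\p_*)\leftrightarrow(\p',\p'_*).
\end{equation}

Integrating $\delta_4$ over one of the states simply imposes \eqref{cons}. Once this is done, it is understood that the fourth state is determined from the other three by \eqref{cons}, and that integrands vanish unless all four states lie in $\Omega$. If any two states are held fixed, the remaining two are related by a translation or a point reflection of $\R^4$. Hence:
\begin{equation}\label{rule}
\begin{minipage}{0.8\textwidth}
\emph{with two states fixed, either of the other two may be used as the variable of integration, with Jacobian one.}
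\end{minipage}
\end{equation}

\subsection{Collision invariants and Maxwellian distributions}

By \eqref{cons}, the affine functions of $\p$ are collision invariants. The Maxwellian with unit density, unit temperature and zero mean velocity is
\[
M=\frac{m^{3/2}}{(2\pi)^{3/2}\Gamma(\delta/2)}\,I^{\delta/2-1}e^{-\epsilon}.
\]
Since $\epsilon$ is a collision invariant, in every collision
\begin{equation}\label{MM}
\frac{MM_*}{(II_*)^{\delta/2-1}}=\frac{M'M'_*}{(I'I'_*)^{\delta/2-1}}
=\frac{(MM_*M'M'_*)^{1/2}}{(II_*I'I'_*)^{\delta/4-1/2}}.
\end{equation}
In particular $Q(M,M)=0$.

\subsection{Linearized collision operator}

Let $f=M+M^{1/2}h$, and let $-\mathcal{L}h$ be the part of $M^{-1/2}Q(f,f)$ that is linear in $h$. Using \eqref{B} and \eqref{MM}, and integrating $\delta_4$ over $\p'_*$, we get $\mathcal{L}h=\nu h-Kh$, where
\begin{align}
\nu&=2m^{3/2}\iint B\,\frac{(I'I'_*)^{\delta/2-1}}{E^{\delta+1/2}}\,M_*\,d\p'\,d\p_*,\label{nu}\\
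Kh&=\iint A\Big(\sqrt{M_*M'_*}\,h'+\sqrt{M_*M'}\,h'_*-\sqrt{M'M'_*}\,h_*\Big)d\p'\,d\p_*,\label{K}\\
A&=2m^{3/2}B\,\frac{(II_*I'I'_*)^{\delta/4-1/2}}{E^{\delta+1/2}}.\label{A}
\end{align}
These are the $\nu$ and $K$ of \cite[Section 2.3]{Be}. Like $B$, the function $A$ is invariant under the exchanges \eqref{sym}.

\section{Main results}\label{S3}

Theorem \ref{T1} below concerns the operator $K$, and Theorem \ref{T2} the collision frequency.

The hypothesis of \cite[Theorem 1]{Be} is that, for some $0<\gamma<1$ and all collisions,
\begin{equation}\label{Hold}
\sigma\leq C\,\frac{\Psi+\Psi^{\gamma/2}}{|\g|^2}\,\frac{(I'I'_*)^{\delta/2-1}}{E^{\delta-1/2}},
\quad\text{equivalently}\quad
B\leq CE\big(1+\Psi^{\gamma/2-1}\big).
\end{equation}
Since $\Psi^{\gamma/2-1}\leq1+\Psi^{-1}$, it implies
\begin{equation}\label{H}
B\leq CE\Big(1+\frac1{|\g||\g'|}\Big).
\end{equation}

\begin{theorem}\label{T1}
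Let $\delta\geq2$ and assume \eqref{Hold}, or only \eqref{H}. Then $K$ is a self-adjoint Hilbert--Schmidt operator on $L^2(d\bxi\,dI)$. In particular, $K$ is compact.
\end{theorem}

The proof is given in Section \ref{S4}. The two corollaries below are the standard consequences, drawn also in \cite{Be}.

\begin{corollary}
Under \eqref{H}, the operator $\mathcal{L}$ is self-adjoint on the dense domain $\{h\in L^2:\nu h\in L^2\}$.
\end{corollary}

\begin{proof}
In \eqref{nu} we have $d\p'=\frac18\,d\g'dI'$, and $I'$, $I'_*$ and $m|\g'|^2/4$ are at most $E$. Hence $\nu\leq C\int_\Omega(E+\sqrt E/|\g|)M_*\,d\p_*<\infty$ at every $\p$. Multiplication by $\nu$ is thus densely defined and self-adjoint, and it remains so after the bounded self-adjoint operator $K$ is subtracted.
\end{proof}

It is stated in \cite[Remark 5]{Be} that compactness persists if the factor $E$ in the bound on $B$ is replaced by $E+E^\eta$, where $1<\eta<(\delta+1)/2$. At the end of Section \ref{S4} we deduce this from Theorem \ref{T1}, for a larger range of $\eta$.

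\begin{proposition}\label{P1}
If $B\leq C(E+E^\eta)(1+\Psi^{-1})$ for some $1<\eta<(\delta+3)/2$, then $K$ is self-adjoint and compact.
\end{proposition}

Next we turn to the kernels of hard potential type, for which there are constants $C_\pm>0$ and $0\leq\alpha<2$ with
\begin{equation}\label{hard}
C_-E^{1-\alpha/2}\leq B\leq C_+E^{1-\alpha/2}.
\end{equation}
They satisfy \eqref{H}, because $E^{-\alpha/2}\leq1+E^{-1}$ and $\Psi\leq4E/m$.

\begin{theorem}[\cite{Be,DL}]\label{T2}
Under \eqref{hard}, there are constants $\nu_\pm>0$ such that, for all $(\bxi,I)$,
\[
\nu_-\big(1+|\bxi|+\sqrt I\,\big)^{2-\alpha}\leq\nu\leq\nu_+\big(1+|\bxi|+\sqrt I\,\big)^{2-\alpha}.
\]
\end{theorem}

The proof is given in Section \ref{S5}.

\begin{corollary}
Under \eqref{hard}, $\mathcal{L}$ is a Fredholm operator.
\end{corollary}

\begin{proof}
By Theorem \ref{T2}, multiplication by $\nu$ has a bounded inverse. So $\mathcal{L}=(\mathrm{Id}-K\nu^{-1})\nu$, and $K\nu^{-1}$ is compact by Theorem \ref{T1}.
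\end{proof}

\section{Compactness}\label{S4}

In this section we prove Theorem \ref{T1}. Put $\mu=e^{-\epsilon/4}$. This function is integrable on $\Omega$ and, as $\delta\geq2$,
\begin{equation}\label{mu}
\mu\leq1,\qquad \sqrt M\leq C\mu,\qquad \mu'\mu'_*=\mu\mu_*\leq\mu_*.
\end{equation}
All the terms of $K$ will be controlled by the following integral.

\begin{lemma}\label{L1}
Under \eqref{H}, $\displaystyle J:=\iiint A^2\mu_*\mu'_*\,d\p'_*\,d\p\,d\p_*<\infty$.
\end{lemma}

\begin{proof}
By \eqref{E}, each of the four internal energies is at most $E$. Since $\delta\geq2$, formula \eqref{A} gives $A\leq CBE^{-5/2}$, and so
\[
A^2\leq\frac{C}{E^3}\Big(1+\frac1{|\g|^2|\g'|^2}\Big).
\]
We also note that
\begin{equation}\label{gauss}
\sup_{\mathbf{v}\in\R^3}\int_{\R^3}\frac{e^{-c|\bxi|^2}}{|\mathbf{v}-\bxi|^{s}}\,d\bxi<\infty
\qquad(c>0,\ 0\leq s<3),
\end{equation}
because the integrand is at most $e^{-c|\bxi|^2}+|\mathbf{v}-\bxi|^{-s}\mathbf{1}_{|\mathbf{v}-\bxi|<1}$.

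We integrate in the order written. Fixing $\p$ and $\p_*$ fixes $E$, $\g$ and $\G$, while $\g'=2(\G-\bxi'_*)$ and $0<I'_*<E$. Thus $\int|\g'|^{-2}\mu'_*\,d\p'_*\leq CE$ by \eqref{gauss}. Using $|\g|^2\leq4E/m$, we obtain
\[
\int A^2\mu'_*\,d\p'_*\leq\frac{C}{E^3}\Big(1+\frac{E}{|\g|^2}\Big)\leq\frac{C}{|\g|^2E^2}.
\]
Next, for fixed $\p_*$ and with $r=|\g|$,
\[
\int_\Omega\frac{d\p}{|\g|^2E^2}
=\int_0^\infty\!\!\int_0^\infty\frac{4\pi\,dI\,dr}{(\frac m4r^2+I+I_*)^2}
=\int_0^\infty\frac{4\pi\,dr}{\frac m4r^2+I_*}
=\frac{4\pi^2}{\sqrt{mI_*}}.
\]
Finally, $J\leq C\int_\Omega I_*^{-1/2}\mu_*\,d\p_*<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{rule} and the exchange $\p'\leftrightarrow\p'_*$, the first two terms of \eqref{K} have the same integral. Hence $K=K_2-K_1$, where $K_1$ and $K_2$ have the nonnegative kernels
\[
k_1(\p,\p_*)=\int A\sqrt{M'M'_*}\,d\p',\qquad
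k_2(\p,\p')=2\int A\sqrt{M_*M'_*}\,d\p_*.
\]
The exchange $\p\leftrightarrow\p_*$ shows that $k_1$ is symmetric. The exchange $(\p,\p_*)\leftrightarrow(\p',\p'_*)$ gives $k_2(\p',\p)=2\int A\sqrt{M'_*M_*}\,d\p'_*$, which equals $k_2(\p,\p')$ by \eqref{rule}.

By \eqref{mu} and the Cauchy--Schwarz inequality for the finite measure $\mu\,d\p$,
\begin{align*}
k_1^2&\leq C\Big(\int A\mu'_*\;\mu'\,d\p'\Big)^2
\leq C\int(A\mu'_*)^2\mu'\,d\p'
\leq C\int A^2\mu_*\mu'_*\,d\p',\\
k_2^2&\leq C\Big(\int A\mu'_*\;\mu_*\,d\p_*\Big)^2
\leq C\int(A\mu'_*)^2\mu_*\,d\p_*
\leq C\int A^2\mu_*\mu'_*\,d\p_*.
\end{align*}
Integrate the first line over $(\p,\p_*)$ and the second over $(\p,\p')$. By Tonelli's theorem, \eqref{rule} and Lemma \ref{L1},
\[
\|k_1\|_{L^2(\Omega^2)}^2+\|k_2\|_{L^2(\Omega^2)}^2
\leq C\iiint A^2\mu_*\mu'_*\,d\p'\,d\p\,d\p_*=CJ<\infty.
\]
In particular, for $h\in L^2$ the three terms of \eqref{K} are absolutely integrable for almost every $\p$, which justifies the splitting of $K$ above. Thus $K$ has the real, symmetric, square integrable kernel $k_2-k_1$, and is a self-adjoint Hilbert--Schmidt operator.
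\end{proof}

The extension to kernels of faster growth needs, in addition, only Schur's test: a symmetric kernel $k\geq0$ with $\sup_{\p}\int k(\p,\mathbf{q})\,d\mathbf{q}\leq S$ defines an operator of norm at most $S$ on $L^2$.

\begin{proof}[Proof of Proposition \ref{P1}]
For $N\geq1$ write $B=B\mathbf{1}_{E\leq N}+B\mathbf{1}_{E>N}$. Both parts are invariant under \eqref{sym}. The first satisfies \eqref{H}, so its contribution to $K$ is self-adjoint and compact. Let $A$, $k_1$ and $k_2$ now refer to the second part, and put $\kappa=(\delta+3)/2-\eta>0$. Using $II'\leq E^2$ in \eqref{A}, we get, with $C$ independent of $N$,
\[
A\leq CN^{-\kappa}(I_*I'_*)^{\delta/4-1/2}(1+\Psi^{-1}).
\]
By \eqref{mu}, both $\sqrt{M'M'_*}$ and $\sqrt{M_*M'_*}$ are at most $C(\mu_*\mu'_*)^{1/2}$. Moreover, $I^{\delta/4-1/2}\mu^{1/4}$ is bounded. So \eqref{rule} and two applications of \eqref{gauss} give
\[
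\int(k_1+k_2)(\p,\mathbf{q})\,d\mathbf{q}
\leq\frac{C}{N^{\kappa}}\iint\Big(1+\frac1{|\g||\g'|}\Big)(\mu_*\mu'_*)^{1/4}\,d\p'_*\,d\p_*
\leq\frac{C}{N^{\kappa}}.
\]
The kernels are symmetric as before. By Schur's test, $K$ is therefore a norm limit of self-adjoint compact operators.
\end{proof}

\section{Bounds on the collision frequency}\label{S5}

It remains to prove Theorem \ref{T2}. We write $a\asymp b$ if $a/b$ lies between two positive constants.

\begin{proof}[Proof of Theorem \ref{T2}]
For fixed $\p$ and $\p_*$ we have $d\p'=\frac18\,d\g'dI'$ and $I'_*=E-\frac m4|\g'|^2-I'$, and the domain of integration is given by $I',I'_*>0$. Scaling $\g'$ by $\sqrt E$ and $I'$ by $E$ shows that
\[
\int(I'I'_*)^{\delta/2-1}\,d\p'=cE^{\delta+1/2},
\]
where $0<c<\infty$ depends only on $m$ and $\delta$. So, by \eqref{nu} and \eqref{hard},
\[
\nu\asymp\int_\Omega E^{1-\alpha/2}M_*\,d\p_*.
\]
For an upper bound, use $E\leq\epsilon+\epsilon_*\leq(1+\epsilon)(1+\epsilon_*)$. For a lower bound, restrict the integral to the set where $|\bxi_*|\leq1\leq I_*$, on which
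\[
1+\epsilon\leq1+m+m|\g|^2+I\leq(4+m)E.
\]
Together these give $\nu\asymp(1+\epsilon)^{1-\alpha/2}\asymp(1+|\bxi|+\sqrt I\,)^{2-\alpha}$.
\end{proof}

\end{document}
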